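\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\dom}{\mathrm{Dom}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\md}{\mathrm{mid}}
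\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Second-order spectra and resonances]{Convergence of second-order
spectra to scattering resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply the second-order projection method to $-\Delta+V$ in $\R^3$,
with $V$ compactly supported, using splines on a geometrically graded
radial mesh. In an explicit sector around the positive axis, the
second-order spectra converge, with multiplicity, to the scattering
resonances and their conjugates. Outside the closed sector they converge
to the negative eigenvalues. No positive point of the essential spectrum
is approached, and the angle of the sector is optimal. Thus resonances are
limits of the eigenvalues of a quadratic polynomial with real symmetric
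coefficients, which involves no complex scaling and no absorbing term.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $M$ and finite dimensional subspaces
$\CL_n\subset\dom M$. The second-order projection method associates with
them the quadratic matrix polynomial $P_n(z)$ which represents the form
\begin{equation}\label{pencil}
  \ip{(M-z)u}{(M-\bar z)v},\qquad u,v\in\CL_n .
\end{equation}
The zeros of $\det P_n(z)$ make up the second-order spectrum, $\spec P_n$.
The method does not pollute, because for $z\in\spec P_n$ the interval with
centre $\Re z$ and radius $|\Im z|$ meets $\spec M$, see \cite{sh1,lesh}.
Boulton \cite{bou2,bou} proved that it also approaches the discrete
eigenvalues, under a natural condition on $\CL_n$. Multiplicities and
sharper rates were obtained in \cite{bost,str}. Two questions about the
rest of $\spec P_n$ go back to the first papers on the subject.
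\begin{itemize}
\item[-] \emph{Is the essential spectrum approached?} This was asked in
\cite{sh1} and is the topic of \cite[Section~6]{bou}. Shargorodsky
\cite{sh2} found a counterexample, in which the operator and the subspaces
are built together and $\dim\CL_n$ grows very fast. He observed that all
the available computations pointed to a positive answer, and asked whether
the failure can occur when this growth is restricted.
\item[-] \emph{What do the non-real points represent?} Davies \cite{dav}
introduced second-order spectra in a study of complex resonances of general
self-adjoint operators, relative to a subspace. We know of no theorem which
connects them with the resonances of scattering theory.
\end{itemize}

We answer both questions for a standard discretization of the
Schr\"odinger operator. Our main result is the following: \emph{if
$M=-\Delta+V$ in $\R^3$ and $\CL_n$ is spanned by splines in $\log|x|$
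times spherical harmonics, then in a sector $|\arg z|<\Theta$ the sets
$\spec P_n$ converge, with multiplicity, to the resonances of $M$ and
their conjugates.} See Theorem~\ref{t1}. The angle $\Theta$ depends only
on the degree of the splines. In particular the method misses the whole of
$(0,\infty)$. For $V=0$ it replaces this half-line by the two rays
$\arg z=\pm\Theta$, see Theorem~\ref{t2}.

This picture is familiar from complex scaling \cite{ac,bc} and from
Zworski's theorem \cite{zw} on the eigenvalues of $-\Delta+V-i\eps|x|^2$.
In those approaches the operator is made non-self-adjoint by hand. Methods
which use only real matrices, such as stabilization \cite{ht}, extract the
resonances from real eigenvalues by further processing. Here they are
limits of the eigenvalues themselves. The absorption comes from the
discretization error, which grows slowly as a wave travels into the coarse
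part of the mesh. By contrast, domain truncation with a dissipative barrier
never misses the essential spectrum in the setting of \cite{cm}.

The proof rests on an exact discrete counterpart of complex scaling, which
replaces $\arg z$ by any trigonometric polynomial in the Mellin variable
having $\arg z$ as its mean. It is related to the exponential weights of
\cite{hs} and to the periodic distortion of \cite{kn}. The collapse of a
symbol to its mean also underlies the triangular Toeplitz matrices in
\cite{sh2}.

The theorems are stated in Section~2 and illustrated in Section~3.
Section~4 describes the spline spaces by means of the Mellin transform.
Theorem~\ref{t1} is proved in Section~5. In Section~6 we prove
Theorem~\ref{t2} and say what remains open.

\section{Convergence to resonances: general results}

Write $r=|x|$ and $W^s=W^{s,2}(\R^3)$. Let $H=-\Delta$ and $M=H+V$, with
domain $W^2$. We assume that $V$ is real, bounded and supported in an open
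ball $\B=\{r<R\}$, $R\geq2$, and that multiplication by $V$ is bounded on
$W^s$ for $0<s<1/2$. This covers Lipschitz potentials and their products
with indicator functions of Lipschitz domains. No symmetry is required.

For $z\notin(-\infty,0]$, let $R_\pm(z)$ be the operator with kernel
$e^{\pm i\sqrt z|x-y|}/(4\pi|x-y|)$. A \emph{resonance} is a point at which
$I+VR_+(z)$ is not invertible on $L^2(\B)$, and its multiplicity is the
algebraic multiplicity of this operator function. The resonances are the
poles of the continuation of $(M-z)^{-1}$ across $(0,\infty)$. They are
isolated and satisfy $\Im z<0$, see \cite[Chapter~3]{dz}. The corresponding
points for $R_-$ are their conjugates.

Fix $p\geq2$ and let $B$ be the B-spline of degree $p$ with knots
$0,1,\ldots,p+1$, normalized so that its integer translates add up to $1$.
Put $\phi_j=B(n\log r-j)$, and let $Y_{\ell m}$ be the real spherical
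harmonics. We take
\begin{equation}\label{space}
 \CL_n=\mathrm{span}\Big(\{\phi_jY_{\ell m}:|j|\leq J_n,\ \ell\leq N_n\}
 \cup\Big\{\sum_{j<-J_n}\phi_j\Big\}\Big).
\end{equation}
The last function equals $1$ near the origin. The parameters are subject to
\begin{equation}\label{par}
  n^{1-1/(2p)}\leq N_n=o(n),\qquad J_n/(n\log n)\to\infty .
\end{equation}
These spaces do not depend on $V$, and the coefficients of $P_n(z)$ are
real symmetric matrices.

Let $S_j(\xi)=\sum_{k\in\Z}(\xi+2\pi k)^{-j}$. Define the periodic function
$\alpha_p$ and the angle $\Theta$ by
\[
  \cos\alpha_p=\frac{S_{2p}}{\sqrt{S_{2p-2}S_{2p+2}}},\qquad
  \Theta=\frac1{2\pi}\int_{-\pi}^{\pi}\alpha_p(\xi)\ud\xi .
\]
The function $\alpha_p$ is continuous with values in $[0,\pi/2)$, and it is
comparable to $|\xi|^{p-1}$ on $[-\pi,\pi]$. Hence $0<\Theta<\pi/2$. Put
\[
   \Gamma=e^{i\Theta}[0,\infty)\cup e^{-i\Theta}[0,\infty).
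\]
Let $\CZ$ consist of the resonances with $-\Theta<\arg z<0$ and their
conjugates, counted with multiplicity, together with the negative
eigenvalues of $M$, counted with twice their multiplicity.

\begin{theorem}\label{t1}
Assume \eqref{space} and \eqref{par}. Let $\Omega$ be an open disc such that
$\overline\Omega\cap\Gamma=\varnothing$ and
$\partial\Omega\cap\CZ=\varnothing$. For all large $n$, the number of zeros
of $\det P_n$ in $\Omega$ equals the number of points of $\CZ$ in $\Omega$,
counting multiplicities.
\end{theorem}

In other words, $\spec P_n$ converges to $\CZ$ locally uniformly in
$\C\setminus\Gamma$. Every compact subset of $(0,\infty)$ has a complex
neighbourhood which is free of $\spec P_n$ for all large $n$. Our second
result shows that $\Theta$ cannot be increased.

\begin{theorem}\label{t2}
Let $V=0$. If $J_n$ grows sufficiently fast, then every point of $\Gamma$ is
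the limit of a sequence $z_n\in\spec P_n$, and there are no other limit
points.
\end{theorem}

\section{Convergence to resonances: examples}

\subsection{Quadratic splines}
For $p=2$ the elements are of class $C^1$, and summing the series gives
\[
  \sec^2\alpha_2(\xi)=\frac{3(16+13\cos\xi+\cos^2\xi)}{10(2+\cos\xi)^2}.
\]
Numerical integration yields $\Theta\approx0.35$, which is about $20$
degrees.

\subsection{A spherical barrier}
Let $V=v$ for $r<1$ and $V=0$ otherwise. The radial resonances solve
$\sqrt{z-v}\cot\sqrt{z-v}=i\sqrt z$. For each $k\geq1$ there is one at
\[
   z=v+k^2\pi^2-2ik^2\pi^2v^{-1/2}+O(v^{-1}),\qquad v\to\infty .
\]
If $v$ is large it lies in the sector. Then $\spec P_n$ recovers both its
position and its width.

\subsection{A bounded operator}
Choose $J_n=\lceil n\log^2n\rceil$ and $N_n=\lceil n/\log n\rceil$, so that
$\dim\CL_n\sim2n^3$. Along $n=2^k$ the spaces are eventually nested, and
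their union is dense in $W^2$. Let $c>-\min\spec M$ and $T=(M+c)^{-1}$. By
\eqref{pencil}, the non-zero second-order spectrum of $T$ relative to
$(M+c)\CL_n$ is the image of $\spec P_n$ under $z\mapsto(z+c)^{-1}$. So no
interior point of the essential spectrum $[0,1/c]$ of $T$ is a limit point,
although consecutive dimensions have ratio tending to $8$. This answers the
growth question of \cite{sh2} for geometric growth.

\section{Dilations, the angle function}

From now on $n$ is large, $\eps=1/n$, $\kappa=p-1$ and $\nu=\ell+1/2$. The
constants in $\lesssim$ and $\asymp$ are independent of $n$ and
$\ell\leq N_n$.

We first drop the restriction $|j|\leq J_n$. Let $\CS$ and $\CD$ be the
closures, in $L^2$ and $W^2$ respectively, of the span of
$\phi_*=\sum_{j\leq0}\phi_j$ and all the $\phi_jY_{\ell m}$ with $j\in\Z$,
$\ell\leq N_n$. Let $\CK$ be the closure of $H\CD$ in $L^2$. Denote by $\Pi$
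and $\Pi'$ the orthogonal projections onto $\CS$ and $\CK$, and put
$Q=I-\Pi$. These spaces split into partial waves $(\ell,m)$, and we work in
one of them whenever convenient. We use two standard facts \cite{db}: the
B-spline basis is locally $L^2$-stable, and $r\partial_r$ acts by difference
quotients of the coefficients. They give the inverse inequality
$\|Hu\|\lesssim n^2\|r^{-2}u\|$ for $u\in\CS$.

The Mellin transform
$\widehat u(\tau)=(2\pi)^{-1/2}\int_0^\infty u(r)r^{1/2-i\tau}\ud r$ is
unitary on each partial wave, and
\[
  \widehat{ru}(\tau)=\widehat u(\tau+i),\qquad
  \widehat{Hu}(\tau)=(\nu^2+(\tau-i)^2)\,\widehat u(\tau-2i).
\]
The unitary dilation $Uu(x)=e^{3\eps/2}u(e^\eps x)$ becomes multiplication
by $e^{i\eps\tau}$. A \emph{multiplier} is a $2\pi n$-periodic function of
$\tau$, that is, a function of $U$. It may depend on $\ell$, and it commutes
with $\Pi$ and $\Pi'$. For $\tau\in\mathbb I=[-\pi n,\pi n]$ put
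\[
   \jt=(1+\tau^2)^{1/2},\qquad \omega=(\nu^2+\tau^2)^{1/2},
\]
and extend these periodically. For complex $\tau$, $\omega$ means
$\omega(\Re\tau)$. Note that $\eps\omega\lesssim1$. Since
$HU=e^{2\eps}UH$, every multiplier $m$ which is holomorphic near
$0\leq\Im\tau\leq2$ satisfies
\begin{equation}\label{comm}
   m(\tau)H=Hm(\tau+2i)\qquad\text{on }W^2.
\end{equation}

Let $\tau_k=\tau+2\pi nk$, and call $(\widehat u(\tau_k))_{k\in\Z}$ the
\emph{fibre} of $u$ at $\tau$. With
$\widehat B(\xi)=((1-e^{-i\xi})/i\xi)^{p+1}$, define $\be,\bh\in\ell^2(\Z)$ by
\[
 \be_k(\tau)=\widehat B(\eps(\tau_k+\tfrac{3i}2)),\qquad
 \bh_k(\tau)=(\nu^2+(\tau_k-i)^2)\,\widehat B(\eps(\tau_k-\tfrac i2)).
\]
Up to a constant, these are the fibres of $\phi_0$ and $H\phi_0$. The fibre
of $H\phi_*$ is also a multiple of $\bh$, by summing a geometric series. So
$\CS$ and $\CK$ consist of the functions whose fibres are multiples of $\be$
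and $\bh$. If $u\in\CS$ has fibre $c(\tau)\be(\tau)$, we call the periodic
function $c$ its \emph{symbol}. With $\be^*(\tau)=\be(\bar\tau)^*$ and
$\bh^*(\tau)=\bh(\bar\tau)^*$, put
\[
  \Pi(\tau)=\frac{\be\be^*}{\be^*\be},\qquad
  \Pi'(\tau)=\frac{\bh\bh^*}{\bh^*\bh},\qquad
  a(\tau)=\frac{\be^*\bh}{\be^*\be}.
\]
For real $\tau$, the \emph{angle function} $\alpha(\tau)$ is the angle
between the lines spanned by $\be$ and $\bh$. We write $\rho=\tan^2\alpha$.

\begin{lemma}\label{sym}
There is $c_0>0$ such that the following hold.
\begin{itemize}
\item[a)] For real $\tau$, and for $\tau$ in
$G=\{|\Im\tau|+2\leq c_0\omega\}$, we have $\|\be\|\lesssim1$,
$|\be^*\be|\asymp1$ and $|a|\asymp\omega^2$. For $\Re\tau\in\mathbb I$, both
$\Pi(\tau)$ and $\Pi'(\tau)$ are then within $O(\eps\omega)$ of the
projection onto the coordinate $k=0$.
\item[b)] In each period, $\be^*\bh$ has no zero with $0\leq\Im\tau\leq1$,
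except for a simple zero at $i/2$ when $\ell=0$.
\item[c)] For real $\tau$,
$\ \omega^{-2}\jt^2(\eps\jt)^\kappa\lesssim\tan\alpha\lesssim(\eps\jt)^\kappa$.
\item[d)] $\alpha(\tau)-\alpha_p(\eps\tau)\to0$ uniformly in $\tau$ and
$\ell$. For fixed $\ell$, the ratio $\rho/(\eps\tau)^{2\kappa}$ tends to
$\rho_*=\sum_{k\neq0}(2\pi k)^{-2\kappa}$ as $|\tau|\to\infty$ and
$\eps\tau\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x=\Re\tau\in\mathbb I$, $\be^0_k=\widehat B(\eps x_k)$ and
$\bh^0_k=(\nu^2+x_k^2)\be^0_k$. Then $\|\be^0\|\asymp1$,
$\|\bh^0\|\asymp\omega^2$, and $\ip{\bh^0}{\be^0}\asymp\omega^2$ because all
its terms are non-negative. In $G$ the formula for $\widehat B$ gives
\[
 |\be_k|\lesssim(\eps\omega/|k|)^{p+1},\qquad
 |\bh_k|\lesssim\omega^2(\eps\omega/|k|)^{\kappa}\qquad(k\neq0),
\]
and the mean value theorem gives $\|\be-\be^0\|\lesssim c_0$ and
$\|\bh-\bh^0\|\lesssim c_0\omega^2$. For small $c_0$ this proves a) in $G$.
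At the points with $0\leq\Im\tau\leq1$ outside $G$, both $\nu$ and $\tau$
are bounded. There $\be_0\to1$, $\bh_0\to\nu^2+(\tau-i)^2$, and the other
coordinates are $O(\eps^\kappa)$ in norm. The last polynomial vanishes only
at $i\pm i\nu$, and $\bh(i/2)=0$ exactly when $\ell=0$. This completes a),
and b) follows by Hurwitz's theorem.

For real $\tau$, part a) gives $\cos\alpha\gtrsim1$. Also
$|\be_k|\asymp(\eps\jt/|k|)^{p+1}$ and
$|\bh_k|\asymp\jt^2(\eps\jt/|k|)^\kappa$ for $k\neq0$, which gives the upper
bound in c). Next,
\[
 \frac{\bh_0\be_2}{\bh_2\be_0}=\frac{\nu^2+(\tau-i)^2}{\nu^2+(\tau_2-i)^2}
 \left(\frac{(\tau+3i/2)(\tau_2-i/2)}{(\tau-i/2)(\tau_2+3i/2)}\right)^{p+1}.
\]
The first factor has modulus at most $1/9+o(1)$, and it is $o(1)$ for bounded
$\tau$. The second is bounded, and close to $1$ for large $|\tau|$. So the
product has modulus at most $1/2$, and
$\sin\alpha\geq|\bh_2\be_0-\bh_0\be_2|/(\|\bh\|\|\be\|)\gtrsim
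|\bh_2|/\omega^2$. This is the lower bound.

Where $\xi=\eps\tau$ stays away from $0$, the vectors $\be$ and $\eps^2\bh$
converge to a common multiple of $((\xi+2\pi k)^{-p-1})_k$ and
$((\xi+2\pi k)^{1-p})_k$. Near $\xi=0$ both angles are small, by c). This
proves the first part of d). The second follows from
$\bh_k/\bh_0=(\tau/\tau_k)^\kappa(1+o(1))$.
\end{proof}

Let $A=\Pi H$, acting in $\CS$ with domain $\CD$. By the definition of
$\alpha$,
\begin{equation}\label{res}
   \|QHu\|=\|\rho^{1/2}Au\|,\qquad u\in\CD .
\end{equation}
If the symbol $c$ of $u\in\CS$ is of Hardy class in $-2<\Im\tau<0$, then
$r^{-2}u\in L^2$. In that case $u\in\CD$, by the inverse inequality, and
$Au$ has symbol $a(\tau)c(\tau-2i)$.

\begin{lemma}\label{sa}
The operator $A$ is self-adjoint and positive. In each partial wave it has
an orthonormal basis of eigenvectors $e_j=U^je_0$, $j\in\Z$, with
eigenvalues $\lambda_j=\lambda_0e^{2\eps j}$.
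\end{lemma}
\begin{proof}
Let $u$ be in the domain of the Friedrichs extension, with image $f$. The
part of its spline expansion with $j>0$ lies in $\CD$, so we may assume that
this part vanishes. By Hardy's inequality, the symbol $c$ of $u$ is of Hardy
class in $\Im\tau>-1$. The moments $\ip f{\phi_jY_{\ell m}}$ vanish for large
$j$, so their Fourier series $F$ is of Hardy class in $\Im\tau>0$. The weak
equation says that $(\be^*\bh)(\tau)c(\tau-2i)=F(\tau)$ on $\Im\tau=1$, for a
suitable normalization of $F$. By Lemma~\ref{sym}\,b), $c$ continues to
$\Im\tau>-2$ with $L^2$ boundary values, apart from a simple pole at $-3i/2$
when $\ell=0$. Subtracting a multiple of $\phi_*$ removes this pole. Hence
$u\in\CD$.

Since $AU=e^{2\eps}UA$ and $A$ is injective, the images under the powers of
$U$ of the spectral subspace for $[1,e^{2\eps})$ are orthogonal and span the
partial wave. There $U$ has multiplicity one, so this subspace has dimension
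one.
\end{proof}

For $f\in\CS$ put $\|f\|_k=\|\jt^kf\|$ and $f_j=\ip f{e_j}$. As
$\jt\asymp1+n|U-1|$, this norm measures the difference quotients of $(f_j)$,
with step $\eps$, up to order $k$. By Cauchy--Schwarz in $\tau$,
\begin{equation}\label{sob}
    |f_j|^2\lesssim\eps\|f\|_1^2 .
\end{equation}
In the next two lemmas $\lambda$ ranges over a compact subset of
$(0,\infty)$ and $\delta=\eps^{\kappa/p}$. Thus
$\eps^\kappa=\delta^{\kappa+1}$ and $\eps=o(\delta)$.

\begin{lemma}\label{unc}
In each partial wave, $\delta\|u\|_{W^2}\lesssim\nu^2\|(H-\lambda)u\|$ for
$u\in\CD$.
\end{lemma}
\begin{proof}
Let $F_1$ be the spectral projection of $A$ for
$[\lambda-\delta,\lambda+\delta]$, and let $F_2$ be the indicator multiplier
of $|\tau|\leq c/\delta$. The rank of $F_1$ is $O(\delta/\eps)$ and
$\|F_2e_j\|^2=c\eps/(\pi\delta)$. So $\|F_2F_1\|\leq1/2$ for small $c$, and
\[
 \|Au\|\lesssim\|(I-F_1)Au\|+\|(I-F_2)Au\|
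 \lesssim\delta^{-1}\|(A-\lambda)u\|+\nu^2\delta^{-1}\|\rho^{1/2}Au\|
\]
by Lemma~\ref{sym}\,c). Now use \eqref{res}.
\end{proof}

For a Schwartz function $E$ on $[0,\infty)$ define
\[
   [E](s)=i\int_0^\infty E(t)e^{-its}\ud t,\qquad
   [E]_\delta=\delta^{-1}[E]\big((A-\lambda)/\delta\big).
\]
Integration by parts gives $|\partial_s^k[E]|\lesssim(1+|s|)^{-k-1}$ and
\begin{equation}\label{ibp}
   (A-\lambda)[E]_\delta=E(0)+\delta[-iE']_\delta .
\end{equation}

\begin{lemma}\label{fun}
Let $f,g\in\CS$ lie in one partial wave.
\begin{itemize}
\item[a)] $\|[E]_\delta f\|_k+\|A[E]_\delta f\|_k\lesssim
\delta^{-k-1/2}\|f\|_{k+1}$, and
$\|QH[E]_\delta f\|\lesssim\delta^{1/2}\|f\|_p$.
\item[b)] $|\ip{[E]_\delta f}g|\lesssim\|f\|_2\|g\|_2$.
\item[c)] Fix the partial wave. If $f^n,g^n\in\CS$ are bounded in
$\|\cdot\|_2$ and converge in $L^2$ to compactly supported functions
$f^\infty,g^\infty$, then
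$\ip{[E]_\delta f^n}{g^n}\to E(0)\ip{R_+(\lambda)f^\infty}{g^\infty}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Phi(x)=\delta^{-1}[E]((x-\lambda)/\delta)$. The $k$th derivatives of
$\Phi$ and $x\Phi$ with respect to $\log x$ are
$O((\delta+|x-\lambda|)^{-k-1})$ on $[\lambda/2,2\lambda]$, and $O(1)$
elsewhere. The discrete Leibniz rule and \eqref{sob} give the first bound in
a). The second follows from \eqref{res} and Lemma~\ref{sym}\,c).

Let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near $\lambda$. The function
$(1-\chi)\Phi$ converges uniformly to $E(0)(1-\chi)/(x-\lambda)$. Moreover
$A\to H$ in the strong resolvent sense, by C\'ea's lemma. This settles the
contribution of $1-\chi$ to b) and c).

By \eqref{sob}, $nf_j\bar g_j=d(\lambda_j)$ for a function $d$ whose
Lipschitz norm on $\mathrm{supp}\,\chi$ is $O(\|f\|_2\|g\|_2)$. The
contribution of $\chi$ is a Riemann sum for
$\int\chi\Phi\,d\,(2x)^{-1}\ud x$, with error
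$O(\eps\delta^{-1}\|f\|_2\|g\|_2)$. We have $|\Phi|\lesssim|x-\lambda|^{-1}$,
and the integrals of $\Phi$ over fixed intervals centred at $\lambda$ tend
to $i\pi E(0)$. So, as a functional on $C^{1/2}$ functions with fixed compact
support, $\Phi$ is bounded and tends to $E(0)(x-\lambda-i0)^{-1}$. This
proves b). In c), compactness and strong resolvent convergence show that
$d/(2x)$ converges in $C^{1/2}$ to the spectral density of $H$ for the pair
$f^\infty,g^\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

The components of $\C\setminus\Gamma$ are the sector $\Sigma_\inn$, which
contains $(0,\infty)$, and the region $\Sigma_\out$. Let $\CC$ be a compact
subset of one of them, symmetric about $\R$, and let
$z=\lambda e^{i\theta}\in\CC$. Constants may depend on $\CC$. Put
\[
  \delta=\eps^{\kappa/p}\quad\text{if }\CC\subset\Sigma_\inn,\qquad
  \delta=1\quad\text{if }\CC\subset\Sigma_\out .
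\]
We write the free problem as a system for $(u,w)\in\CD\times L^2$, with data
$f=(f_1,f_2)\in L^2\times\CD'$:
\begin{equation}\label{sys}
   (H-z)u-\delta w=f_1,\qquad
   \ip w{(H-\bar z)v}=\ip{f_2}v\quad(v\in\CD).
\end{equation}
When it is uniquely solvable, we set $\G(z)[f,g]=\ip u{g_2}+\ip w{g_1}$.
Pairing \eqref{sys} with the system at $\bar z$ with data $g$ shows that
\begin{equation}\label{adj}
   \G(z)[f,g]=\overline{\G(\bar z)[g,f]}.
\end{equation}
We estimate $\G$ first for data which decay exponentially in $\omega$, and
then for data of compact support. After that we add the potential and
truncate the mesh.

\subsection{Rotation of the spectral parameter}

\begin{proposition}\label{ana}
For large $n$ and $z\in\CC$, the system \eqref{sys} is uniquely solvable, and
its solution operator has norm at most $e^{Cn}$. There is $\beta>0$ such that
\[
  |\G(z)[f,g]|\lesssim\|e^{\beta\omega}f\|\,\|e^{\beta\omega}g\|,\qquad
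  f,g\in\CS\times\CS .
\]
\end{proposition}

The proof occupies this subsection and the next. Let
$\psi=\theta+\sum_{k\neq0}\psi_ke^{ik\eps\tau}$ be a real trigonometric
polynomial with mean $\theta$. Its degree and coefficients will be bounded
independently of $n$. Put
\[
  m(\tau)=\exp\sum_{k\neq0}i\psi_k\frac{e^{ik\eps\tau}-1}{1-e^{-2k\eps}},
  \qquad m_1(\tau)=m(\tau+2i).
\]
Then $m/m_1=e^{i(\psi-\theta)}$, and $mH=Hm_1$ by \eqref{comm}. The derivative
of $\log m$ is bounded for $|\Im\tau|\leq2$. So $m^{\pm1}$ and $m_1^{\pm1}$ are
$O(e^{\beta_0|\tau|})$ on $\mathbb I$ for some $\beta_0$, and they act on
$L^2$ and $\CD$ with norm at most $e^{Cn}$.

Apply $m$ to the first equation in \eqref{sys}, and test the second with
$m^*v$. After renaming $(m_1u,mw)$ as $(u,w)$ and $(mf_1,e^{-i\theta}mf_2)$
as $f$, we obtain the equivalent system
\begin{equation}\label{rot}
  (H-\lambda e^{i\psi})u-\delta w=f_1,\qquad
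  \ip{e^{-i\psi}w}{Hv}-\lambda\ip wv=\ip{f_2}v .
\end{equation}
Eliminating $w$ gives
\begin{equation}\label{elim}
  b[u,v]=\delta\ip{f_2}v+\ip{e^{-i\psi}f_1}{(H-\lambda e^{-i\psi})v},
\end{equation}
where
\[
  b[u,v]=\ip{(1+\rho)e^{-i\psi}Au}{Av}-2\lambda\ip{Au}v
  +\lambda^2\ip{e^{i\psi}u}v .
\]
It suffices to choose $\psi$ so that the solution operator of \eqref{rot} has
norm $O(n^C)$ and, in each partial wave and for some $k$,
\begin{equation}\label{goal}
  |\ip u{g_2}|+|\ip w{g_1}|\lesssim\nu^C\|f\|_k\|g\|_k,\qquad
  f,g\in\CS\times\CS .
\end{equation}
For $\ell>N_n$ there is nothing to solve, since $u=0$ and $w=-f_1/\delta$.

\medskip

Suppose first that $\CC\subset\Sigma_\out$. By \eqref{adj} we may assume that
$\Theta<\theta\leq\pi$. Let $\tilde\alpha$ be a real trigonometric polynomial
in $\eps\tau$, with mean $\Theta$, which is uniformly within $\eta$ of
$\alpha_p(\eps\tau)$. Put $\psi=\theta+\tilde\alpha-\Theta$ and
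$\zeta=1+i\tan\tilde\alpha$. We have $|\zeta|^2=1+\rho+O(\eta)+o(1)$ by
Lemma~\ref{sym}\,d). For fixed $\eta$, \eqref{comm} gives
$\|[\tan\tilde\alpha,A]u\|=O(\eps)\|Au\|$. Therefore
\[
 b[u,v]=\ip{e^{-i\psi}(\zeta A-\lambda e^{i\psi})u}
 {(\zeta A-\lambda e^{-i\psi})v}+(O(\eta)+o(1))\|u\|_{W^2}\|v\|_{W^2}.
\]
Here $\zeta A-\lambda e^{\pm i\psi}
=\zeta(A+\lambda e^{i\beta_\pm}\cos\tilde\alpha)$, with
\[
   \beta_+=\theta-\Theta-\pi,\qquad
   \beta_-=\pi-(\theta-\Theta)-2\tilde\alpha .
\]
For each sign, $0$ and the range of $\beta_\pm$ lie in an interval of length
at most $\pi-c$, where $c>0$ is independent of small $\eta$. After rotation
by the midpoint of this interval, $A$ is m-accretive and the bounded term is
strictly accretive. So both factors are invertible from $\CD$ onto $\CS$,
with bounds independent of $n$ and $\eta$. For small $\eta$, the form $b$ is
then uniformly invertible. This proves Proposition~\ref{ana} in $\Sigma_\out$.

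\subsection{The sector around the positive axis}

Now let $|\theta|\leq\Theta'<\Theta$. There are $\eta>0$ and a real
trigonometric polynomial $\psi^0$ with mean $1$ such that
\[
   \psi^0(\xi)=O(|\xi|^{\kappa+3}),\qquad
   \Theta'|\psi^0|\leq(1-2\eta)\alpha_p .
\]
To find it, take a continuous function which vanishes near $0$, lies between
$0$ and $(1-3\eta)\alpha_p$, and has mean greater than $\Theta'$. Divide it
by $\sin^{2p+2}(\xi/2)$, approximate uniformly by a trigonometric polynomial,
multiply back and normalize.

Put $\psi=\theta\psi^0(\eps\tau)$. Lemma~\ref{sym}\,c) gives
$\alpha\gtrsim|\eps\tau|^{\kappa+2}$. Using this for small $\eps\tau$, and
Lemma~\ref{sym}\,d) elsewhere, we get $|\psi|\leq(1-\eta)\alpha$. Completing
the square gives the identity on which the theorem depends:
\begin{equation}\label{key}
\begin{split}
  \Re b[u,u]={}&\|(\sec\psi)^{1/2}(A-\lambda\cos\psi)u\|^2\\
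  &+\ip{\cos\psi\,(\rho-\tan^2\psi)Au}{Au}.
\end{split}
\end{equation}
Let $\CE(u)=\|(H-\lambda)u\|$, so that
$\CE(u)^2=\|(A-\lambda)u\|^2+\|\rho^{1/2}Au\|^2$. As
$A-\lambda=\sec\psi\,(A-\lambda\cos\psi)+(1-\sec\psi)A$, it follows from
\eqref{key} that $\Re b[u,u]\gtrsim\CE(u)^2$. Also
\begin{equation}\label{small}
  \|(e^{\pm i\psi}-1)Hu\|\lesssim\|QHu\|,\qquad
  \|(H-\lambda e^{\pm i\psi})u\|\lesssim\CE(u).
\end{equation}
By Lemma~\ref{unc} and the Lax--Milgram lemma, \eqref{rot} is uniquely
solvable with a bound $O(n^C)$. To prove \eqref{goal}, fix a partial wave and
put
\[
   \tn v=\delta^{1/2}\|v\|_{W^2}+\delta^{-1/2}\|QHv\| .
\]

\begin{lemma}\label{stab}
Let $(u,w)$ solve \eqref{rot}. If $\|f_1\|\leq q\delta^{1/2}$ and
$|\ip{f_2}v|\leq q\tn v$ for $v\in\CD$, then
$|\ip ug|+|\ip wg|\lesssim q\nu^4\|g\|_p$ for $g\in\CS$.
\end{lemma}
\begin{proof}
Lemma~\ref{unc} gives $\tn v\lesssim\nu^2\delta^{-1/2}\CE(v)$. So
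\eqref{elim} and \eqref{small} give $\CE(u)\lesssim q\nu^2\delta^{1/2}$, and
hence $\|u\|+\|w\|\lesssim q\nu^4\delta^{-1/2}$. Let $\|g\|_p=1$ and
$v=[E]_\delta g$, where $E(0)=1$. By Lemma~\ref{fun}\,a), $\tn v\lesssim1$. By
\eqref{ibp} and \eqref{small}, $g$ is within $O(\delta^{1/2})$ of both
$(A-\lambda)v$ and $(e^{i\psi}H-\lambda)v$. It remains to note that
\[
 |\ip u{(A-\lambda)v}|\leq\CE(u)\|v\|\lesssim q\nu^2,\qquad
 |\ip w{(e^{i\psi}H-\lambda)v}|=|\ip{f_2}v|\lesssim q .\qedhere
\]
\end{proof}

We next construct approximate solutions. Let $E$ be the decaying solution of
\[
   E''=\rho_*\lambda^2(2\lambda t)^{2\kappa}E,\qquad E(0)=1 .
\]
It is a Schwartz function. By scaling, $E'(0)=-\gamma\lambda$, where
$\gamma>0$ depends only on $p$. For a single function $f\in\CS$ put
\[
   u_0=[E]_\delta f,\qquad w_0=[-iE']_\delta f+\delta^{-1}QHu_0 .
\]
Two applications of \eqref{ibp} give $(H-\lambda)u_0-\delta w_0=f$ and
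\begin{equation}\label{quasi}
  \ip{w_0}{(H-\lambda)v}=i\gamma\lambda\ip fv
  +\delta^{-1}\ip{\rho Au_0}{Av}-\delta\ip{[E'']_\delta f}v .
\end{equation}
Let $\|f\|_p\leq1$. By Lemma~\ref{fun}\,a), the last two terms are
$O(\tn v)$. The terms in \eqref{rot} due to $\psi$ satisfy
\[
 \|(1-e^{i\psi})u_0\|\lesssim\eps^\kappa\|u_0\|_\kappa\lesssim\delta^{1/2},
 \qquad |\ip{(e^{-i\psi}-1)w_0}{Hv}|\lesssim\delta^{-1/2}\|QHv\| .
\]
So Lemma~\ref{stab} applies, with $q\lesssim1$, to the difference between
$(u_0,w_0)$ and the solution of \eqref{rot} with data $(f,i\gamma\lambda f)$.
The pairings of $u_0$ and $w_0$ with $\CS$ are bounded by
Lemma~\ref{fun}\,b). Replacing the functions $[\,\cdot\,]$ by their complex
conjugates, we treat the data $(f,-i\gamma\lambda f)$ in the same way. These
two families span $\CS\times\CS$. This proves \eqref{goal} and completes the
proof of Proposition~\ref{ana}.

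On the positive axis the same construction identifies the limit.

\begin{lemma}\label{lim}
Let $\lambda>0$, and let $f,g_1,g_2\in C_c^\infty(\B\setminus\{0\})$ lie in one
partial wave. Put $f^n=\sum_jf(e^{j\eps})\phi_jY_{\ell m}$, where $f(r)$ is
the radial part of $f$, and define $g^n$ likewise. Then
\[
  \G(\lambda)[(f^n,\pm i\gamma\lambda f^n),g^n]\to
  \ip{R_\pm(\lambda)f}{g_2}\pm i\gamma\lambda\ip{R_\pm(\lambda)f}{g_1}.
\]
\end{lemma}
\begin{proof}
We take the upper sign. Here $\psi=0$ and $m=1$. The functions $f^n,g^n$ are
bounded in every norm $\|\cdot\|_k$ and converge in $W^1$. By
Lemmas~\ref{fun}\,c) and \ref{stab}, it is enough to show that the last two
terms in \eqref{quasi} add up to $o(1)\tn v$.

Let $L=n^2(2-U-U^{-1})$. By Lemma~\ref{sym}\,c) and d), for every $\eta>0$,
\[
 |\rho-\rho_*\eps^{2\kappa}L^\kappa|\leq\eta(\eps\jt)^{2\kappa}
 +C_\eta\big(\eps^{2\kappa}+(\eps\jt)^{2\kappa+1}\big).
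\]
Thus Lemma~\ref{fun}\,a) gives
$\rho Au_0=\rho_*\eps^{2\kappa}L^\kappa Au_0+o(\delta^{3/2})$. In the basis
$e_j$, the operator $L$ is the centred difference approximation of
$-(2x\partial_x)^2$. Expand $L^\kappa A[E]_\delta f^n$ by the Leibniz rule.
The terms in which a difference falls on $f^n$ or on a power of $x$ have norm
$O(\delta^{-2\kappa+1/2})$, and so has the error in replacing powers of $x$
by powers of $\lambda$. Replacing differences by derivatives costs
$O(\eps\delta^{-2\kappa-3/2})$. Since
$(-\partial_s^2)^\kappa[E]=[t^{2\kappa}E]$, we obtain
\[
 \rho Au_0=\rho_*\lambda(2\lambda)^{2\kappa}\delta^2[t^{2\kappa}E]_\delta f^n
 +o(\delta^{3/2})=\lambda^{-1}\delta^2[E'']_\delta f^n+o(\delta^{3/2}).
\]
So the two terms add up to
$\lambda^{-1}\delta\ip{(A-\lambda)[E'']_\delta f^n}v+o(\delta^{1/2})\|Av\|$.
By \eqref{ibp}, this is $o(1)\tn v$.
\end{proof}

\subsection{Data of compact support}

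Compactly supported functions need not lie in the domain of
$e^{\beta\omega}$ with a uniform bound. We remove their high Mellin
frequencies by solving the equation explicitly. Put
\[
   \|f\|_*=\|f_1\|+\delta^{-1/2}\|(I-\Pi')f_1\|+\|f_2\| .
\]

\begin{lemma}\label{split}
Let $\beta>0$ and let $f\in L^2\times L^2$ be supported in $\overline\B$.
There is $f^\sharp\in\CS\times\CS$, with
$\|e^{\beta\omega}f^\sharp\|\lesssim\|f\|$, such that
\[
  |\G(z)[f-f^\sharp,g]|\lesssim\|f\|_*\|g\|_*\qquad
  \text{for all }g\in L^2\times L^2 .
\]
\end{lemma}
\begin{proof}
For $u,y\in\CD$ define
\begin{equation}\label{wdef}
   w=\Pi'y-\delta^{-1}(I-\Pi')(zu+f_1).
\end{equation}
If $Au=\Pi\Pi'(zu+\delta y+f_1)$ and $Ay=\Pi(zw+f_2)$, then $(u,w)$ solves
\eqref{sys}. Indeed, $\Pi$ is injective on $\CK$, so
$Hu=\Pi'(zu+\delta y+f_1)$, and this is the first equation. The second
follows from $\ip w{Hv}=\ip y{Hv}=\ip{Ay}v$. For $X=(u,y)$ the two conditions
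read $AX=\CN X+F(f)$, where
\[
 \CN=\Pi\begin{pmatrix}z\Pi'&\delta\Pi'\\
 -z^2\delta^{-1}(I-\Pi')&z\Pi'\end{pmatrix}\Pi,\quad
 F(f)=\Pi\begin{pmatrix}\Pi'f_1\\ f_2-z\delta^{-1}(I-\Pi')f_1\end{pmatrix}.
\]
We pass to symbols in one partial wave, and write $\mathbf f(\tau)$ for the
fibre of $f$. It is holomorphic in $\Im\tau>0$, and its $L^2$ norm over a
period of the line $\Im\tau=s$ is $\|r^sf\|\leq R^s\|f\|$. By
Lemma~\ref{sym}\,a) and $\eps\leq\delta$,
\[
   |\CN(\tau)|\lesssim\omega,\qquad |F(\tau)|\lesssim\omega\|\mathbf f(\tau)\|
\]
on the real line and in $G\cap\{\Im\tau>0\}$. In the latter region both
symbols are holomorphic. Define
\[
  X_0(\tau)=(a^{-1}F)(\tau+2i),\qquad
  X_{k+1}(\tau)=(a^{-1}\CN X_k)(\tau+2i).
\]
In the strip $-2\leq\Im\tau\leq0$, the function $X_k$ is defined where
$c_0\omega\geq2k+4$, and there
\begin{equation}\label{fact}
   |X_k(\tau)|\leq(C/\omega)^{k+1}\|\mathbf f(\tau+2i(k+1))\| .
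\end{equation}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Put $\chi_k=\chi(c_0\omega-2k-4)$ and
$\widetilde X=\sum_k\chi_kX_k$, which is a finite sum. By \eqref{fact}, the
$L^2$ norm of $\omega\widetilde X$ over a period of any horizontal line in the
strip is $O(\|f\|)$.

Where $\chi_k'\neq0$ or $\chi_{k+1}\neq\chi_k$, we have
$2k+4\leq c_0\omega\leq2k+7$. Hence \eqref{fact} also shows that
$\bar\partial\widetilde X=\frac12\sum_k\chi_k'X_k$ is \emph{negligible}, by
which we mean that on each such line its $L^2$ norm with weight
$e^{\beta'\omega}$ is $O(\|f\|)$, for every fixed $\beta'$. Let
\[
  Z(\tau)=\frac1\pi\iint_{-2<\Im\zeta<0}
  \frac{e^{-(\tau-\zeta)^2}}{\tau-\zeta}\,
  \bar\partial\widetilde X(\zeta)\ud^2\zeta .
\]
This function is periodic and $\bar\partial Z=\bar\partial\widetilde X$ in
the strip. It is negligible too, by Young's inequality, since $\omega$ is
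Lipschitz and the kernel has Gaussian decay. So $X=\widetilde X-Z$ is of
Hardy class in the strip. It is the symbol of a pair $(u,y)\in\CD\times\CD$
with $\|\omega u\|+\|\omega y\|\lesssim\|f\|$. On the real line,
\[
 AX-\CN X-F=(\chi_0-1)F+\sum_k(\chi_{k+1}-\chi_k)\CN X_k
 -aZ(\cdot-2i)+\CN Z .
\]
The right side is negligible; call it $-F^\sharp$. Since
$\Pi\Pi'\Pi=\Pi\cos^2\alpha$, we have $F^\sharp=F(f^\sharp)$ for
\[
  f^\sharp_1=(1+\rho)F^\sharp_1,\qquad
  f^\sharp_2=F^\sharp_2+z\delta^{-1}\rho F^\sharp_1 .
\]
As $\delta^{-1}\rho\lesssim\omega$, the pair $f^\sharp$ has the required
bound. We now sum over the partial waves. The solution with data $f-f^\sharp$
is $(u,w)$, where $w$ is given by \eqref{wdef} with $f_1-f_1^\sharp$ in place
of $f_1$. The last assertion follows, because
$\delta^{-1/2}\|(I-\Pi')v\|\lesssim\|\omega v\|$ for $v\in\CS$.
\end{proof}

Let $\sigma_0=\kappa/(2p-1)$, which is less than $1/2$.

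\begin{proposition}\label{cut}
For large $n$, $z\in\CC$ and $f,g$ supported in $\overline\B$,
\[
 |\G(z)[f,g]|\lesssim\big(\|f_1\|_{W^{\sigma_0}}+\|f_2\|_{W^{-2}}\big)
 \big(\|g_1\|_{W^{\sigma_0}}+\|g_2\|_{W^{-2}}\big).
\]
\end{proposition}
\begin{proof}
Suppose first that $f_2,g_2\in L^2$. Apply Lemma~\ref{split} to $f$ at $z$
and to $g$ at $\bar z$, and write
\[
 \G[f,g]=\G[f-f^\sharp,g]+\G[f^\sharp,g-g^\sharp]+\G[f^\sharp,g^\sharp].
\]
By \eqref{adj} and Proposition~\ref{ana},
$|\G[f,g]|\lesssim\|f\|_*\|g\|_*$. This holds for any fixed ball.

For $f_2\in W^{-2}$, let $h\in L^2$ be the convolution of $f_2$ with a
fundamental solution of $H-z$, multiplied by a cut-off equal to $1$ near
$\overline\B$. Then $\tilde f_2=f_2-(H-z)h$ is smooth and compactly
supported. The pair $(u,w-h)$ solves \eqref{sys} with data
$(f_1+\delta h,\tilde f_2)$. Treating $g$ in the same way, we may replace the
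$L^2$ norms of $f_2,g_2$ by their $W^{-2}$ norms.

Finally, Lemma~\ref{sym}\,a) and $\eps\leq1/N_n$ give
\[
  \|(I-\Pi')f_1\|\lesssim N_n^{-1}(\|f_1\|+\|r\nabla f_1\|).
\]
Interpolation gives
$\|(I-\Pi')f_1\|\lesssim N_n^{-\sigma_0}\|f_1\|_{W^{\sigma_0}}$, and
$N_n^{-\sigma_0}\leq\delta^{1/2}$ by \eqref{par}.
\end{proof}

\subsection{The potential}

Fix $\sigma_0<\sigma<1/2$ and let $\CX=W^\sigma(\B)\times W^{-\sigma}(\B)$. Its
elements extend by zero, and $V$ is bounded on $\CX$. Let
$\CG_n(z):\CX\to\CX$ send $f$ to the restriction of the solution of
\eqref{sys}. Define $\CG(z)$ by
\begin{align*}
 \CG(z)(f,\pm i\gamma zf)&=(R_\pm(z)f,\pm i\gamma zR_\pm(z)f),
 &&z\in\Sigma_\inn,\\
 \CG(z)&=\begin{pmatrix}(H-z)^{-1}&(H-z)^{-2}\\0&(H-z)^{-1}\end{pmatrix},
 &&z\in\Sigma_\out .
\end{align*}

The matrix elements of $\CG_n(z)$ converge to those of $\CG(z)$ for real
$z\neq0$. For $z>0$ this follows from Lemma~\ref{lim},
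Proposition~\ref{cut} and density. For $z<0$ it follows from C\'ea's lemma,
since the free form \eqref{pencil} is then coercive on $W^2$. By
Proposition~\ref{cut} and Vitali's theorem, they converge locally uniformly
in $\C\setminus\Gamma$. The norm in Proposition~\ref{cut} is compactly
dominated by that of $\CX$. Hence the $\CG_n(z)$ are compact and
\begin{equation}\label{norm}
   \|\CG_n(z)-\CG(z)\|_{\CX\to\CX}\to0\qquad\text{uniformly on }\CC .
\end{equation}

Let $P(z):\CD\to\CD'$ be given by the form \eqref{pencil} on $\CD$. Let
$\mathcal A_0(z)$ be the operator of the system \eqref{sys}. The same system
with $M$ in place of $H$ has operator
$\mathcal A_0+V=(I+V\mathcal A_0^{-1})\mathcal A_0$, and eliminating $w$ turns
it into $P(z)$. As $V\mathcal A_0^{-1}$ takes values in $\CX$, the functions
$P$ and $I+V\CG_n$ have the same eigenvalues, with the same algebraic
multiplicities.

In $\Sigma_\inn$, a change of basis in $\C^2$ turns $I+V\CG$ into
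$(I+VR_+)\oplus(I+VR_-)$. The Jordan chains lie in
$W^\sigma\times W^\sigma$, so it does not matter whether we work in $\CX$ or
in $L^2\times L^2$. In $\Sigma_\out$, the operator $I+V\CG$ is triangular,
with $I+V(H-z)^{-1}$ twice on the diagonal. So its eigenvalues in
$\C\setminus\Gamma$ are precisely $\CZ$.

We use the Gohberg--Sigal form of Rouch\'e's theorem \cite{gs},
\cite[Appendix~C]{dz}. If a holomorphic Fredholm function is invertible on a
contour, then the total multiplicity of its eigenvalues inside is unchanged
by holomorphic Fredholm perturbations which are uniformly small on the
contour. By \eqref{norm}, for large $n$ the function $P$ is invertible on
$\partial\Omega$, and it has as many eigenvalues in $\Omega$ as $\CZ$ has
points. Moreover
\[
 (\mathcal A_0+V)^{-1}=\mathcal A_0^{-1}
 -\mathcal A_0^{-1}(I+V\CG_n)^{-1}V\mathcal A_0^{-1}.
\]
So Propositions~\ref{ana} and \ref{cut} give, for $z\in\partial\Omega$ and
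$h\in W^{-2}$ supported in $\overline\B$,
\begin{equation}\label{bds}
  \|P(z)^{-1}\|\leq e^{Cn},\qquad
  \|P(z)^{-1}h\|_{W^2(\B)}\lesssim n\|h\|_{W^{-2}} .
\end{equation}

\subsection{Truncation of the mesh}

It remains to pass from $\CD$ to $\CL_n$. Fix a large $K$. Let $\CD_\inn$ and
$\CD_\out$ be the closed spans in $W^2$ of the $\phi_jY_{\ell m}$ with
$j<-Kn$ and $j>n\log(Kn)$ respectively. Let $\CD_\md$ be spanned by the other
$\phi_jY_{\ell m}$ and $\sum_{j<-Kn}\phi_j$. Then
\[
  \CD=\CD_\md\dotplus\CD_\inn\dotplus\CD_\out,\qquad
  \CL_n=\CD_\md\dotplus(\CL_n\cap\CD_\inn)\dotplus(\CL_n\cap\CD_\out).
\]
The projection onto $\CD_\md$ has norm $O(n^C)$, both in $W^2$ and in
$W^2(\B)$, by the inverse inequality and
$\|r^{-2}(u-u(0))\|_{L^2(\B)}\lesssim\|u\|_{W^2(\B)}$.

Since $|\nu^2+(\tau-i)^2|\asymp\nu^2+\tau^2$ for real $\tau$, on $\CD_\inn$ we
have
\[
  \|Hu\|^2\asymp|u|^2:=\sum_{i+k\leq2}\|r^{-2}(r\partial_r)^i\nu^ku\|^2,
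  \qquad\|u\|\lesssim e^{-2K}|u| .
\]
On $\CD_\out$ we have $Vu=0$ and $\|Hu\|\lesssim K^{-2}\|u\|$. So for large
$K$ and $z\in\overline\Omega$, the form $P(z)$ is uniformly coercive on
$\CD_\inn$, and $z^{-2}P(z)$ is uniformly coercive on $\CD_\out$. We can
therefore take the Schur complements $S(z)$ of $P(z)$ and $S_n(z)$ of
$P_n(z)$ on the finite dimensional space $\CD_\md$. The zeros of their
determinants are the eigenvalues of $P$ and $P_n$, with multiplicities. We
have
\[
  S_n-S=\Delta_\inn+\Delta_\out,\qquad
  \ip{\Delta_\inn u}v=\ip{P(\tilde u_n-\tilde u)}v .
\]
Here $\tilde u\in\CD_\inn$ is such that $P(u+\tilde u)$ annihilates
$\CD_\inn$, and $\tilde u_n\in\CL_n\cap\CD_\inn$ is its Galerkin
approximation. The term $\Delta_\out$ is analogous.

We show that $\tilde u$ decays, by the usual hole-filling argument. Let
$\mathcal I(t)$ be the part of $|\tilde u|^2$ coming from $r<e^t$, where
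$t\leq-K-3$. Multiply the coefficients of $\tilde u$ by a smooth cut-off in
$j/n$, to get $v\in\CD_\inn$ which equals $\tilde u$ for $r<e^{t-2}$ and
vanishes for $r>e^{t+1}$. On the support of $v$, the function $u$ is the
constant $u(0)$. Hence
\begin{align*}
 |v|^2&\lesssim\Re\ip{P(v-\tilde u)}v-\Re\ip{Pu}v\\
 &\lesssim\big((\mathcal I(t+2)-\mathcal I(t-3))^{1/2}
 +|u(0)|e^{3t/2}\big)|v| .
\end{align*}
As $\mathcal I(t-3)\leq|v|^2$, this gives
$\mathcal I(t-3)\leq q\,\mathcal I(t+2)+C|u(0)|^2e^{3t}$, with $q<1$
independent of $n$. By iteration,
$\mathcal I(t)\lesssim e^{2ct}\|u\|^2_{W^2(\B)}$ for some $c>0$. C\'ea's lemma
then yields $|\tilde u_n-\tilde u|\lesssim e^{-cJ_n/n}\|u\|_{W^2(\B)}$.

On $\CD_\out$ the same argument works in the $L^2$ norm, with a sharp cut-off
of the coefficients and layers of $2p+2$ cells. The error is then
$O(e^{-c(J_n-n\log(Kn))})\|u\|_{W^2}$. By \eqref{par}, for every $k$,
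\[
 |\ip{\Delta_\inn u}v|\lesssim n^{-k}\|u\|_{W^2(\B)}\|v\|_{W^2(\B)},\qquad
 \|\Delta_\out\|\lesssim e^{-kn}.
\]

Now $S^{-1}$ is $P^{-1}$ composed with the projection onto $\CD_\md$ and its
adjoint. So it obeys \eqref{bds} up to a factor $n^C$. Suppose that
$(S+s(S_n-S))u=0$ for some $z\in\partial\Omega$ and $0\leq s\leq1$. Then
\begin{align*}
 \|u\|_{W^2(\B)}&\lesssim n^{C-k}\|u\|_{W^2(\B)}+e^{(C-k)n}\|u\|_{W^2},\\
 \|u\|_{W^2}&\lesssim e^{Cn}\|u\|_{W^2(\B)}+e^{(C-k)n}\|u\|_{W^2}.
\end{align*}
Taking $k>2C$, we get $u=0$ for large $n$. By the argument principle,
$\det S$ and $\det S_n$ have the same number of zeros in $\Omega$. This
completes the proof of Theorem~\ref{t1}.

\section{The essential spectrum}

For $\lambda>0$, Weyl sequences show that
$\inf_{u\in\CL_n}\|(M-\lambda)u\|/\|u\|\to0$. So the method of Davies and
Plum \cite{dp} does detect $\lambda$ on our spaces, while $\spec P_n$ stays
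away from it. We now locate the points which take the place of the essential
spectrum in the free case.

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $\CZ$ is empty, Theorem~\ref{t1} excludes limit points outside
$\Gamma$. For the converse we use only the partial wave $\ell=0$. For
$0\leq s\leq1$ let $\alpha^s=(1-s)\alpha+s\Theta$, and consider the forms
\[
  P^s(z)[u,v]=\ip{\sec^2\alpha^s\,Au}{Av}-2z\ip{Au}v+z^2\ip uv .
\]
Thus $P^0=P$. For $\Re z>0$ they are Fredholm of index zero. Indeed, the
outer terms divided by $z$ are coercive, and the middle term is compact on
$\CD$ by Lemma~\ref{sa}. Conjugation by $U$ shows that the eigenvalues of
$P^s$ are invariant under $z\mapsto e^{2\eps}z$.

Fix a small $\eta_0>0$. We claim that, for large $n$, no $P^s$ has an
eigenvalue on the rays $\arg z=\Theta\pm\eta_0$. By the invariance it is
enough to consider $1\leq|z|\leq e^2$. Conjugation by $m$ and $m_1$ turns
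$P^s$ into a multiple of the form $b$, with $\tan^2\alpha^s$ in place of
$\rho$. On the inner ray, \eqref{key} applies with $\psi$ replaced by
$(1-s)\psi+s\theta$. On the outer ray, the factorization in Section~5.1
applies with $\tilde\alpha$ replaced by $(1-s)\tilde\alpha+s\Theta$. This
proves the claim.

By Rouch\'e's theorem, the number of eigenvalues of $P^s$ between the two
rays, counted modulo multiplication by $e^{2\eps}$, is independent of $s$.
For $s=1$ these eigenvalues are $\lambda_j(1+i\tan\Theta)$, so the number is
one. Hence $P$ has eigenvalues $z_0e^{2\eps j}$, $j\in\Z$, with
$|\arg z_0-\Theta|<\eta_0$.

For fixed $n$, the Schur complements of Section~5.5 satisfy $S_n\to S$
locally uniformly as $J_n\to\infty$. So if $J_n$ is large enough, each of
these eigenvalues with $1/n\leq|z|\leq n$ is within $1/n$ of $\spec P_n$, by
Hurwitz's theorem. As $\eta_0$ is arbitrary and $\spec P_n$ is symmetric
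about $\R$, every point of $\Gamma$ is a limit.
\end{proof}

Three questions are left open. We expect that $\Gamma$ belongs to the limit
set for every $V$, but we have proved this only for $V=0$.
Theorem~\ref{t1} gives no rate of convergence; the construction in
Section~5.2 suggests an error of order $n^{-(1-1/p)}$ at simple resonances.
Finally, the exact invariance of the mesh under a dilation is essential to
our proof, and we do not know what happens on unstructured graded meshes.

\begin{thebibliography}{99}

\bibitem{ac} J.~Aguilar, J.~M.~Combes, A class of analytic perturbations for
one-body Schr\"odinger Hamiltonians, \emph{Comm. Math. Phys.} 22 (1971)
269--279.

\bibitem{bc} E.~Balslev, J.~M.~Combes, Spectral properties of many-body
Schr\"odinger operators with dilatation-analytic interactions, \emph{Comm.
Math. Phys.} 22 (1971) 280--294.

\bibitem{db} C.~de~Boor, \emph{A Practical Guide to Splines}, revised
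edition, Springer, 2001.

\bibitem{bou2} L.~Boulton, Limiting set of second order spectra,
\emph{Math. Comp.} 75 (2006) 1367--1382.

\bibitem{bou} L.~Boulton, Non-variational approximation of discrete
eigenvalues of self-adjoint operators, \emph{IMA J. Numer. Anal.} 27 (2007)
102--121.

\bibitem{bost} L.~Boulton, M.~Strauss, On the convergence of second order
spectra and multiplicity, arXiv:1005.0774.

\bibitem{cm} M.~J.~Colbrook, M.~Marletta, No spectral invisibility for
dissipative barrier truncations in any dimension, arXiv:2607.22120.

\bibitem{dav} E.~B.~Davies, Spectral enclosures and complex resonances for
general self-adjoint operators, \emph{LMS J. Comput. Math.} 1 (1998) 42--74.

\bibitem{dp} E.~B.~Davies, M.~Plum, Spectral pollution, \emph{IMA J. Numer.
Anal.} 24 (2004) 417--438.

\bibitem{dz} S.~Dyatlov, M.~Zworski, \emph{Mathematical Theory of Scattering
Resonances}, American Mathematical Society, 2019.

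\bibitem{gs} I.~C.~Gohberg, E.~I.~Sigal, An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR
Sb.} 13 (1971) 603--625.

\bibitem{ht} A.~U.~Hazi, H.~S.~Taylor, Stabilization method of calculating
resonance energies: model problem, \emph{Phys. Rev. A} 1 (1970) 1109--1120.

\bibitem{hs} B.~Helffer, J.~Sj\"ostrand, R\'esonances en limite
semi-classique, \emph{M\'em. Soc. Math. France} 24--25 (1986).

\bibitem{kn} K.~Kameoka, S.~Nakamura, Resonances and viscosity limit for the
Wigner--von Neumann-type Hamiltonian, \emph{Pure Appl. Anal.} 2 (2020)
861--873.

\bibitem{lesh} M.~Levitin, E.~Shargorodsky, Spectral pollution and second
order relative spectra for self-adjoint operators, \emph{IMA J. Numer.
Anal.} 24 (2004) 393--416.

\bibitem{sh1} E.~Shargorodsky, Geometry of higher order relative spectra and
projection methods, \emph{J. Operator Theory} 44 (2000) 43--62.

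\bibitem{sh2} E.~Shargorodsky, On the limit behaviour of second order
relative spectra of self-adjoint operators, arXiv:1203.4831.

\bibitem{str} M.~Strauss, The second order spectrum and optimal convergence,
arXiv:1309.0533.

\bibitem{zw} M.~Zworski, Scattering resonances as viscosity limits, in
\emph{Algebraic and Analytic Microlocal Analysis}, Springer, 2018.

\end{thebibliography}

\end{document}
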